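\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}^N}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}_{\G}^{\Q-1}}
\newcommand{\dv}{\operatorname{div}_X}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}
\title{Mean value formulas for subelliptic evolution equations:\\
a proof without perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the mean value formulas of Pallara and Polidoro
for classical solutions to subelliptic evolution equations on stratified groups.
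Both the volume and the surface formula come from testing the equation with a
convex function of the fundamental solution. Sets of finite perimeter, the
coarea formula and the implicit function theorem are not used. The surface
formula is obtained for every radius rather than for almost every radius.
\end{abstract}

\section{Introduction}

This note contains a short proof of the mean value formulas obtained by Pallara
and Polidoro \cite{PP} for the equation
\begin{equation}\label{eq}
 \LL u:=\sum_{i,j=1}^m X_i(a_{ij}X_ju)+X_0u+\sum_{j=1}^m b_jX_ju+cu-\partial_tu=f
\end{equation}
on an open subset of $\R^{N+1}$. Points are written $z=(x,t)$, and
$X_0,\dots,X_m$ are smooth vector fields on $\R^N$. The matrix $A=(a_{ij})$ is
symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$ for some $\Lambda\ge1$.
The functions $a_{ij}$, $b_j$, $c$, $X_ia_{ij}$, $X_jb_j$ are continuous on
$\R^{N+1}$. We put $X_{m+1}=X_0-\partial_t$ and
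\[
 X=(X_1,\dots,X_m),\qquad \nabla_\G=(X_1,\dots,X_{m+1}),\qquad
 \dv V=\sum_{j=1}^mX_jV_j .
\]
The structural hypotheses are those of \cite{PP}.
\begin{description}
\item[{\rm[H.1]}] The Lie algebra generated by $X_1,\dots,X_{m+1}$ has rank
$N+1$ at each point.
\item[{\rm[H.2]}] These $m+1$ fields are left invariant and homogeneous of degree
one on a homogeneous Lie group $\G=(\R^{N+1},\circ,\delta_\lambda)$.
\item[{\rm[H.3]}] The adjoint operator
\[
 \LL^*v=\dv(AXv)-\langle b,Xv\rangle-X_{m+1}v-qv,\qquad q:=\dv b-c,
\]
has a fundamental solution $\Gamma^*$ with the properties listed in
Section~\ref{s-fund}.
\end{description}

Parabolic mean value formulas go back to Pini \cite{Pini} and Watson \cite{Wat}.
For smooth variable coefficients see Fabes and Garofalo \cite{FG}, Garofalo and
Lanconelli \cite{GL}, and Cupini and Lanconelli \cite{CL}. The usual proof
applies the divergence theorem on a superlevel set of $\Gamma^*$, and then
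integrates the resulting surface formula in the radius. For non-smooth
coefficients Sard's theorem is not available, and this scheme was carried out in
\cite{MPP,PP0,PP} by means of geometric measure theory. The proof in \cite{PP}
uses the coarea formula in $BV_\G$, Ambrosio's representation of the perimeter
\cite{Amb}, the theory of intrinsic regular hypersurfaces \cite{FSSC1}, Magnani's
area formula \cite{Mag17}, and a localization lemma for sets of finite perimeter.

None of these results is needed here. We apply Green's identity to $u$ and
$F(\Gamma^*)$, where $F(s)$ is an average in $\varrho$ of the functions
$(s-1/\varrho)_+$. The only boundary that occurs is a hyperplane $\{t=\tau\}$.
Spreading the weight uniformly over $]0,r[$ gives the volume formula at once.
Concentrating it at $r$ gives a positive measure on the level set
$\{\Gamma^*=1/r\}$. We identify this measure by computing its density, and this
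gives the surface formula.

Section~\ref{s-prel} fixes the setting and states the theorem.
Section~\ref{s-level} identifies the measure just mentioned, and is not needed
for the volume formula. The theorem is proved in Section~\ref{s-proof}.
Section~\ref{s-ex} has two examples, one of which is a superlevel set of infinite
perimeter to which the surface formula applies.

We end with the origin of the two main devices. Test functions built from the
fundamental solution appear in Caffarelli's proof of the elliptic mean value
theorem \cite{Caf}, and the chain rule we use is the one behind Kato's
inequality. The closest precedent is the work of Ecker, Knopf, Ni and Topping
\cite{EKNT}, who compose the logarithm of a heat kernel with a smooth cutoff to
obtain volume formulas on possibly irregular heat balls. The computation of a
spherical measure by blow-up and Federer's density is Magnani's method
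\cite{Mag15,Mag17}. We apply it to the measure produced by the equation, which
can be blown up without parametrizing the level set.

\section{Preliminaries and the main result}\label{s-prel}

The derivative $X_jv$ is always taken along the integral curves of $X_j$, so it
obeys the product and chain rules. We call $v$ \emph{regular} if $v$,
$\nabla_\G v$ and $X_iX_jv$, $i,j\le m$, exist and are continuous. A
\emph{classical solution} is a regular function that satisfies the equation
pointwise. Throughout, $z_0=(x_0,t_0)$ is fixed and
$U=\R^N\times\,]-\infty,t_0[$.

\subsection{The group structure}

We recall some basic facts, see \cite{BLU,FSSC2}. By [H.1] and [H.2] the Lie
algebra is stratified as $W_1\oplus\dots\oplus W_\kappa$. We write
$(z^{(1)},\dots,z^{(\kappa)})$ for the exponential coordinates of $z$, with the
usual normalization: $X_1,\dots,X_{m+1}$ is an orthonormal basis of $W_1$, and
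the Lebesgue measure is $dz$. This measure is invariant under left and right
translations, and $\delta_\lambda$ multiplies it by $\lambda^\Q$, where
$\Q=\sum_k k\dim W_k$. Also, $(z\circ\zeta)^{(1)}=z^{(1)}+\zeta^{(1)}$.

The flow $z\mapsto z\circ\exp(sX_j)$ of $X_j$ preserves $dz$. It leaves $t$ fixed
if $j\le m$, and changes it into $t-s$ if $j=m+1$. Let $h$ and $X_jh$ be
continuous in $U$ and vanish outside a bounded set, and let $\tau<t_0$.
Differentiating $\int_{\{t<\tau\}}h(z\circ\exp(sX_j))\,dz$ at $s=0$, we get
\begin{equation}\label{parts}
 \int_{\{t<\tau\}}X_jh\,dz=
 \begin{cases}
  0&\text{if }j\le m,\\[2pt]
  -\int_{\R^N}h(x,\tau)\,dx&\text{if }j=m+1.
 \end{cases}
\end{equation}
By Chow's theorem each $z$ is a finite product of factors $\exp(sX_j)$,
$1\le j\le m+1$, and $\delta_\lambda z$ is the product of the factors
$\exp(\lambda sX_j)$. If $v$ is regular near $p$, the one-variable mean value
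theorem along each factor gives
\begin{equation}\label{taylor}
 v(p\circ\delta_\lambda z)=v(p)+\lambda\langle\nabla_\G v(p),z^{(1)}\rangle
 +o(\lambda)\qquad\text{as }\lambda\downarrow0 .
\end{equation}

As in \cite{PP}, we use the distance
$d_\infty(z,\zeta)=\|\zeta^{-1}\circ z\|_\infty$, where
$\|z\|_\infty=\max_k\varepsilon_k|z^{(k)}|^{1/k}$ for suitable constants
$\varepsilon_k\in\,]0,1]$ with $\varepsilon_1=1$. The closed ball
$B(\zeta,\lambda)$ has diameter $2\lambda$, and $B(0,\lambda)$ is a product of
Euclidean balls, one in each layer. For a unit vector $\nu\in\R^{m+1}$ set
\[
 \ell_\nu(z)=\langle\nu,z^{(1)}\rangle,\qquad
 \sigma_\nu=\HH\res\{\ell_\nu=0\},\qquad \theta=\sigma_\nu(B(0,1)),
\]
where $\HH$ is the Euclidean Hausdorff measure. Then $X_j\ell_\nu=\nu_j$, the
number $\theta$ does not depend on $\nu$, and
\begin{equation}\label{section}
 \sigma_\nu(B(\zeta,\lambda))\le\sigma_\nu(B(0,\lambda))=\theta\lambda^{\Q-1}.
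\end{equation}
Indeed, left translations preserve $dz$ and add a constant to $\ell_\nu$, so they
preserve $\HH$ on the level sets of $\ell_\nu$. Hence the left hand side is the
area of the section of $B(0,\lambda)$ by $\{\ell_\nu=-\ell_\nu(\zeta)\}$, and the
central section is the largest.

The spherical measure $\Sp(D)$ is the limit, as $\varepsilon\downarrow0$, of the
infimum of $\sum_i\theta\lambda_i^{\Q-1}$ over the countable covers of $D$ by
balls of radii $\lambda_i\le\varepsilon$.

\subsection{The fundamental solution}\label{s-fund}

We write $g=\Gamma^*(\,\cdot\,;z_0)$ and
\[
 \Omega_r=\{z\in U: g(z)>1/r\},\qquad \psi_r=\{z\in U: g(z)=1/r\},
\]
and we let $\mathcal I_{r,\varepsilon}=\{x:(x,t_0-\varepsilon)\in\Omega_r\}$.
Hypothesis [H.3] means the following.
\begin{itemize}
\item[(F1)] $g$ is a non-negative classical solution of $\LL^*g=0$ in $U$,
integrable on bounded sets, and $\int g(x,\tau)\varphi(x)\,dx\to\varphi(x_0)$ as
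$\tau\uparrow t_0$ for every $\varphi\in C_c(\R^N)$.
\item[(F2)] There is $r_0>0$ such that $\Omega_r$ is bounded for $r<r_0$.
\item[(F3)] For $r<r_0$, the measure of $\mathcal I_{r,\varepsilon}$ and
$\int_{\R^N\setminus\mathcal I_{r,\varepsilon}}g(x,t_0-\varepsilon)\,dx$ tend to
$0$ as $\varepsilon\downarrow0$.
\end{itemize}
We use (F3) in the form
\begin{equation}\label{min}
 \lim_{\tau\uparrow t_0}\int_{\R^N}\min\{g(x,\tau),1/r\}\,dx=0,\qquad 0<r<r_0 .
\end{equation}
Condition (F1) is stated as it is used in the proof in \cite[Section~4]{PP},
where the sign of $g$ is tacit. Definition~2.1 of \cite{PP} writes the initial
condition with the integral taken in the pole. That version alone would not
suffice, since it is unaffected by doubling $\Gamma^*(\,\cdot\,;z_0)$ for a
single $z_0$.

\subsection{Statement of the main result}

The two kernels are
\begin{equation}\label{kernels}
 K=\frac{\langle AXg,Xg\rangle}{|\nabla_\G g|},\qquad
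 M=\frac{\langle AXg,Xg\rangle}{g^2},
\end{equation}
where $K$, and any product $Ku$, is taken to be $0$ at the zeros of
$\nabla_\G g$. We collect the remaining terms in
\begin{equation}\label{R}
 R(\varrho)=\int_{\Omega_\varrho}
 \Big[f\Big(\frac1\varrho-g\Big)+\frac1\varrho\,(\dv b-c)\,u\Big]dz .
\end{equation}

\begin{theorem}\label{main}
Let $\LL$ be as in \eqref{eq} and satisfy {\rm[H.1]}--{\rm[H.3]}. Let $u$ be a
classical solution of $\LL u=f$ in an open set $\Omega\ni z_0$, with
$f\in C(\Omega)$. For every $r\in\,]0,r_0]$ such that $\overline{\Omega_r}$ is a
compact subset of $\Omega$,
\begin{align}
 u(z_0)&=\int_{\psi_r}Ku\,d\Sp+R(r),\label{surface}\\
 u(z_0)&=\frac1r\int_{\Omega_r}Mu\,dz+\frac1r\int_0^rR(\varrho)\,d\varrho .
 \label{volume}
\end{align}
Formula \eqref{volume} also holds if $r\le r_0$, $\Omega_r\subset\Omega$, and
$u,f$ are bounded on $\Omega_\varrho$ for each $\varrho<r$. If its integrals then
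fail to converge absolutely, the right hand side is read as the limit from
smaller radii.
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.2]{PP}, where \eqref{surface} is proved for almost every
$r$. The last sentence of that theorem asks only $\Omega_r\subset\Omega$ for
\eqref{volume}. Its proof, however, assumes that $\overline{\Omega_r}$ is a
compact subset of $\Omega$, and without some proviso the integrals may diverge
(Example~\ref{ex2}). Our boundedness condition is automatic if $g$ tends to $0$
at the points of $\{t=t_0\}$ other than $z_0$, as it does in all the examples of
\cite{PP}. Indeed, in that case
$\overline{\Omega_\varrho}\subset\Omega_r\cup\{z_0\}$ for $\varrho<r$.
\end{remark}

\section{Measures on level sets}\label{s-level}

Vague convergence of measures means convergence against continuous functions with
compact support. For positive measures it is enough that the integrals of smooth
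such functions converge, and the limit is then a Radon measure.

The only tool from geometric measure theory that we need is a classical
consequence of Vitali's covering lemma, see \cite[2.10.17, 2.10.18]{Fed} and
\cite{Mag15}. We recall its proof for completeness. For a Radon measure $\mu$ on
$U$ let
\[
 \Theta(p)=\limsup_{\lambda\downarrow0}\ \sup_{B(\zeta,\lambda)\ni p}
 \frac{\mu(B(\zeta,\lambda))}{\theta\lambda^{\Q-1}} .
\]

\begin{lemma}\label{federer}
If $\Theta$ is positive, finite and continuous on a Borel set $D\subset U$, then
$\mu(D)=\int_D\Theta\,d\Sp$.
\end{lemma}

\begin{proof}
Suppose first that $\Theta<\alpha$ on $D$. Let $D_n$ be the set of $p\in D$ such
that $\mu(B)\le\alpha\theta\lambda^{\Q-1}$ for all balls $B\ni p$ of radius
$\lambda\le1/n$. Summing over covers, the outer $\mu$-measure of $D_n$ is at most
$\alpha\Sp(D)$. As $D_n\uparrow D$, we get $\mu(D)\le\alpha\Sp(D)$.

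Suppose next that $\Theta>\alpha>0$ on $D$, and let $O\supset D$ be open with
$\mu(O)<\infty$. The balls $B\subset O$ of radius $\lambda\le\varepsilon$ with
$\mu(B)>\alpha\theta\lambda^{\Q-1}$ cover $D$ finely. By Vitali's lemma there are
disjoint balls $B_i$ among them such that
$D\subset\bigcup_{i\le n}B_i\cup\bigcup_{i>n}5B_i$ for every $n$. Their radii
satisfy $\alpha\sum_i\theta\lambda_i^{\Q-1}\le\mu(O)$. Letting $n\to\infty$, then
$\varepsilon\to0$, and taking the infimum over $O$, we get
$\alpha\Sp(D)\le\mu(D)$.

Now apply the two bounds to the sets $D\cap\{\gamma^i\le\Theta<\gamma^{i+1}\}$,
$i\in\mathbb Z$, add up, and let $\gamma\downarrow1$.
\end{proof}

\begin{proposition}\label{level}
Let $g$ be any regular function on $U$, let $K$ be given by \eqref{kernels}, and
let $s\in\R$. Let $\beta_k\colon\R\to[0,1]$ be non-decreasing $C^1$ functions
that converge pointwise to $\mathbf 1_{]s,\infty[}$. Then
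\[
 \mu_k:=\beta_k'(g)\langle AXg,Xg\rangle\,dz\ \longrightarrow\
 K\,\Sp\res\{g=s\}\qquad\text{vaguely in }U .
\]
\end{proposition}

\begin{proof}
Set $V=AXg$, $E=\{g>s\}$, $\Sigma=\{g=s\}$ and $Z=\{Xg=0\}$. If
$\varphi\in C_c(U)$ and $X\varphi$ is continuous, then \eqref{parts} gives
$\int\varphi\,d\mu_k=-\int\beta_k(g)\dv(\varphi V)\,dz$. Hence the positive
measures $\mu_k$ converge vaguely to a Radon measure $\mu$, and for all such
$\varphi$
\begin{equation}\label{mu}
 \int\varphi\,d\mu=-\int_E\big(\langle V,X\varphi\rangle+\varphi\dv V\big)\,dz .
\end{equation}
If the support of $\varphi$ does not meet $\Sigma$, the right hand side vanishes
by \eqref{parts}. So $\mu$ is concentrated on $\Sigma$. The kernel $K$ vanishes
on $Z$ and is positive and continuous outside $Z$. By Lemma~\ref{federer}, it is
therefore enough to show that $\mu(Z)=0$ and that $\Theta=K$ on
$\Sigma\setminus Z$.

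\smallskip
\emph{The set $Z$.} Take $\chi\in C^\infty_c(\R^m)$ supported in the unit ball,
with $\chi(0)=1$. The functions $\chi_\varepsilon=\chi(Xg/\varepsilon)$ converge
boundedly to $\mathbf 1_Z$ as $\varepsilon\downarrow0$. Since
$|V|\le\Lambda|Xg|$ and the derivatives $X_iX_jg$ are continuous, on each compact
set we have
$|\langle V,X\chi_\varepsilon\rangle|\le C\,\mathbf 1_{\{0<|Xg|\le\varepsilon\}}$,
and this tends to $0$ pointwise. Using $\varphi\chi_\varepsilon$ in \eqref{mu},
we obtain in the limit
\[
 \int_Z\varphi\,d\mu=-\int_{Z\cap E}\varphi\dv V\,dz
 \qquad\text{for all }\varphi\in C_c^\infty(U).
\]
This is an equality between a measure concentrated on $\Sigma$ and one
concentrated on $E$. As $\Sigma\cap E=\emptyset$, both are zero. Thus $\mu(Z)=0$.

\smallskip
\emph{The density at $p\in\Sigma\setminus Z$.} Put
$\nu=\nabla_\G g(p)/|\nabla_\G g(p)|$, $T_\lambda z=p\circ\delta_\lambda z$ and
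$\mu^\lambda(D)=\lambda^{1-\Q}\mu(T_\lambda D)$. For
$\varphi\in C_c^\infty(\R^{N+1})$ and small $\lambda$, formula \eqref{mu} and
[H.2] give
\[
 \int\varphi\,d\mu^\lambda=-\int_{T_\lambda^{-1}E}
 \Big(\langle V(T_\lambda z),X\varphi(z)\rangle
 +\lambda\,\varphi(z)\,(\dv V)(T_\lambda z)\Big)dz .
\]
By \eqref{taylor}, the indicator function of $T_\lambda^{-1}E$ tends to that of
the half-space $\{\ell_\nu>0\}$ wherever $\ell_\nu\ne0$. The fields $X_j$ are
divergence free and $X_j\ell_\nu=\nu_j$. So dominated convergence and the
ordinary divergence theorem on this half-space yield
\[
 \lim_{\lambda\downarrow0}\int\varphi\,d\mu^\lambda
 =-\sum_{j=1}^mV_j(p)\int_{\{\ell_\nu>0\}}X_j\varphi\,dz
 =\sum_{j=1}^mV_j(p)\,\nu_j\int\varphi\,d\sigma_\nu .
\]
In other words, $\mu^\lambda\to K(p)\sigma_\nu$ vaguely.

The balls of radius $\lambda$ that contain $p$ are the sets
$T_\lambda B(\zeta,1)$ with $\zeta\in B(0,1)$. Hence
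\[
 \theta\,\Theta(p)=\limsup_{\lambda\downarrow0}\
 \sup_{\zeta\in B(0,1)}\mu^\lambda(B(\zeta,1)).
\]
The choice $\zeta=0$ gives $\Theta(p)\ge K(p)$, because the interior of $B(0,1)$
has $\sigma_\nu$-measure $\theta$. Conversely, let $(\lambda_k,\zeta_k)$ realize
the upper limit, with $\zeta_k\to\zeta$. For any $\gamma>1$ the balls
$B(\zeta_k,1)$ eventually lie in the compact set $B(\zeta,\gamma)$. By
\eqref{section},
\[
 \theta\,\Theta(p)\le K(p)\,\sigma_\nu(B(\zeta,\gamma))
 \le K(p)\,\theta\,\gamma^{\Q-1}.
\]
Letting $\gamma\downarrow1$ we conclude that $\Theta(p)=K(p)$.
\end{proof}

\section{Proof of the mean value formulas}\label{s-proof}

We return to $g=\Gamma^*(\,\cdot\,;z_0)$. Until the last paragraph of the proof,
$r\le r_0$ is such that $\Omega_r$ is a bounded subset of $\Omega$ on which $u$
and $f$ are bounded. This is the case if $\overline{\Omega_r}$ is a compact
subset of $\Omega$. Since $1/\varrho<g$ on $\Omega_\varrho$, the integrand in
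\eqref{R} is bounded in absolute value by $Cg$, with $C$ independent of
$\varrho\le r$. As $g\in L^1(\Omega_r)$, the function $R$ is bounded and left
continuous on $]0,r]$.

A \emph{weight} is a non-negative function $\eta\in C_c(]0,r[)$ with integral
$1$. To each weight we associate the measure
$\mu_\eta=\eta(1/g)\,M\,dz$ on $\Omega_r$.

\begin{proposition}\label{weighted}
For every weight $\eta$ the measure $\mu_\eta$ is finite, and
\begin{equation}\label{wmean}
 u(z_0)=\int_{\Omega_r}u\,d\mu_\eta+\int_0^r\eta(\varrho)R(\varrho)\,d\varrho .
\end{equation}
Moreover, for fixed $r'\in\,]0,r[$ we have $\mu_\eta(\{t\ge\tau\})\to0$ as
$\tau\uparrow t_0$, uniformly over the weights supported in $[r',r[$.
\end{proposition}

\begin{proof}
Let $\eta$ be supported in $[r',r[$, and set
\begin{equation}\label{F}
 F(s)=\int_0^r\eta(\varrho)\Big(s-\frac1\varrho\Big)_+d\varrho,\qquad w=F(g).
\end{equation}
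The function $F$ is of class $C^2$ and vanishes in a neighborhood of
$]-\infty,1/r]$. For $s>0$,
\[
 F'(s)=\int_{1/s}^\infty\eta(\varrho)\,d\varrho,\qquad
 F''(s)=\frac{\eta(1/s)}{s^2},\qquad
 sF'(s)-F(s)=\int_{1/s}^\infty\frac{\eta(\varrho)}{\varrho}\,d\varrho .
\]
Thus $w$ is regular and its support in $U$ lies in $\Omega_r$. Since $\LL^*g=0$,
the chain rule gives, in $\Omega_r$,
\begin{align*}
 \LL^*w&=F''(g)\langle AXg,Xg\rangle+q\,\big(gF'(g)-F(g)\big)\\
 &=\eta(1/g)\,M+q\int_0^r\frac{\eta(\varrho)}{\varrho}\,
 \mathbf 1_{\Omega_\varrho}\,d\varrho .
\end{align*}
We insert this in Green's identity
\[
 u\,\LL^*w-w\,\LL u=\dv\big(uAXw-wAXu-uwb\big)-X_{m+1}(uw),
\]
extend all the terms by zero to $U$, and integrate over $\{t<\tau\}$. By
\eqref{parts} and Fubini's theorem,
\begin{equation}\label{green}
 \int_{\{t<\tau\}}u\,d\mu_\eta+\int_0^r\eta(\varrho)R_\tau(\varrho)\,d\varrho
 =\int_{\R^N}(uw)(x,\tau)\,dx,
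\end{equation}
where $R_\tau(\varrho)$ is the integral \eqref{R} restricted to $\{t<\tau\}$.

Now let $\tau\uparrow t_0$. All the following limits are uniform in $\eta$. On
the left, $|R-R_\tau|\le C\int_{\Omega_r\cap\{t\ge\tau\}}g\,dz\to0$. On the
right, \eqref{F} gives
\[
 0\le g-w\le\min\{g,1/r'\}.
\]
So $\int w(x,\tau)\varphi(x)\,dx\to\varphi(x_0)$ for every
$\varphi\in C_c(\R^N)$, by (F1) and \eqref{min}. The functions $w(\cdot,\tau)$
are non-negative and vanish outside a fixed bounded set. Hence their integrals
tend to $1$, and their integrals outside any neighborhood of $x_0$ tend to $0$.
As $u$ is bounded on $\Omega_r$ and continuous at $z_0$, the right hand side of
\eqref{green} tends to $u(z_0)$. Therefore
\[
 \int_{\{t<\tau\}}u\,d\mu_\eta\ \longrightarrow\
 u(z_0)-\int_0^r\eta(\varrho)R(\varrho)\,d\varrho
 \qquad\text{uniformly in }\eta .
\]
The case $u=1$, $f=c$ shows that $\mu_\eta$ is finite and proves the last
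assertion. Dominated convergence then gives \eqref{wmean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The volume formula.} By homogeneity, \eqref{wmean} says that
\[
 u(z_0)\int_0^r\eta\,d\varrho
 =\int_{\Omega_r}\eta(1/g)\,Mu\,dz+\int_0^r\eta R\,d\varrho
\]
for every non-negative $\eta\in C_c(]0,r[)$. Let $\eta$ increase to
$\mathbf 1_{]0,r[}$. For $u=1$, $f=c$, monotone convergence gives
$M\in L^1(\Omega_r)$. For general $u$, dominated convergence then gives
\eqref{volume}.

\smallskip
\emph{The surface formula.} Let $\overline{\Omega_r}$ be a compact subset of
$\Omega$. Take weights $\eta_k$ supported in $[r-r/k,r[$, $k\ge2$, and let $F_k$
be given by \eqref{F}. Proposition~\ref{level}, with $\beta_k=F_k'$ and $s=1/r$,
shows that $\mu_{\eta_k}\to K\,\Sp\res\psi_r$ vaguely in $U$. The sets
$\overline{\Omega_r}\cap\{t\le\tau\}$, $\tau<t_0$, are compact in $U$, so the
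sequence is tight by the last assertion of Proposition~\ref{weighted}. Hence the
limit is a finite measure carried by $\overline{\Omega_r}$, and the convergence
holds against every function in $C(\overline{\Omega_r})$, in particular against
$u$. Finally, $\int\eta_kR\,d\varrho\to R(r)$ by left continuity. Passing to the
limit in \eqref{wmean} we obtain \eqref{surface}.

\smallskip
\emph{The last assertion.} Under its assumptions, each radius $\varrho<r$
satisfies the condition stated at the beginning of this section. So
\eqref{volume} holds with $\varrho$ in place of $r$, and we let
$\varrho\uparrow r$.
\end{proof}

\begin{remark}
The proof of \eqref{volume} uses the group only through \eqref{parts}. The strong
maximum principle \cite[Theorem~2.5]{PP} is deduced there from \eqref{volume}, so
it too requires no surface measure.
\end{remark}

\section{Examples}\label{s-ex}

For heat operators on Carnot groups and for Kolmogorov operators we refer to
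\cite[Section~5]{PP}. The two examples below concern the admissible radii. In
both, $N=m=1$, $X_1=\partial_x$, $X_0=0$, $z_0=0$, and $\G$ is the Euclidean
plane.

\begin{example}
\textsc{A superlevel set of infinite perimeter.} Let
$h_0(t)=-\frac12\log(4\pi|t|)$, and let $h\in C^1(]-\infty,0[)$ agree with $h_0$
outside $[-3,-\frac12]$. Put $c=(h_0-h)'$, extended by zero, and
$\LL=\partial_x^2+c(t)-\partial_t$. Then $\Gamma^*$ is the backward heat kernel
multiplied by $\exp\int_t^{t_0}c$, and [H.3] holds with any $r_0$. We have
\[
 g(x,t)=\exp\Big(h(t)-\frac{x^2}{4|t|}\Big),\qquad
 \Omega_1=\{t<0,\ x^2<4|t|h(t)\}.
\]
On $[-2,-1]$ let $h$ be a sum of smooth bumps of height $n^{-2}$, supported in
disjoint intervals of length comparable to $n^{-3/2}$. Their slopes are
$O(n^{-1/2})$, so $h$ is of class $C^1$. The $n$-th bump gives a component of
$\Omega_1$ of width at least $4/n$, and thus $\Omega_1$ has infinite perimeter.
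Formula \eqref{surface} nevertheless holds for $r=1$.
\end{example}

\begin{example}\label{ex2}
\textsc{Divergent integrals.} Let $\LL=\partial_x^2-\partial_t$, take
$p\in\psi_r$ with $M(p)>0$, and put $\Omega=\R^2\setminus\{p\}$,
$u(z)=e^{1/|z-p|}$ and $f=\LL u$. Then $\Omega_r\subset\Omega$, but
$\int_{\Omega_r}Mu\,dz=\infty$. Here \eqref{volume} holds only as a limit from
smaller radii.
\end{example}

\end{document}
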